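\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{setspace}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\lbr}{\underline{\mathrm{br}}}
\newcommand{\ubr}{\overline{\mathrm{br}}}
\newcommand{\la}{\underline a}
\newcommand{\ua}{\overline a}
\newcommand{\eps}{\varepsilon}
\newcommand{\reals}{\mathbb R}
\newcommand{\zero}{\mathbf 0}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}\onehalfspacing
\title{Noise Independence in Global Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
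We ask which finite supermodular games have a global game selection that does not depend on the distribution of noise. When each player may have her own error distribution, we give a necessary and sufficient condition. Every selection has a certificate of bounded size, so noise independence is decidable and is described by finitely many polynomial inequalities in the payoffs. When errors are independent and identically distributed, no such description exists. For a fixed number of actions, noise independence of symmetric two-player games is undecidable, and the games with this property do not form a semialgebraic set.
\end{abstract}

\section{Introduction}

\cite{CvD93} showed that slight private noise in the observation of payoffs selects one equilibrium of a $2\times2$ coordination game. A player with an extreme signal has a dominant action. A player with a somewhat less extreme signal considers it likely that her opponent takes this action, and takes it too. The argument repeats until only the risk-dominant equilibrium remains, whatever the distribution of the noise.

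\cite{FMP03} extend the uniqueness result to supermodular games with many players and actions. They also exhibit a symmetric $4\times4$ game in which different noise distributions select different equilibria. An analyst rarely knows this distribution, so the prediction is most useful when it is \emph{noise independent}. They give a sufficient condition for noise independence. Later work gives further sufficient conditions, and complete answers for small action sets. The problem of characterizing noise independence in all finite supermodular games has remained open.

We resolve this problem. The answer depends on whether the players must share one error distribution.

Suppose first that they need not, as in the finite-player model of \cite{FMP03}. A selection can then be verified by a \emph{certificate}, which consists of four profiles of threshold strategies and a finitely supported distribution of errors. We bound the size of the support in terms of the action sets alone. This gives a finite test that lists all possible selections of any game, with no genericity assumption. The test applies to both independent and correlated errors.

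Our main result concerns independent and identically distributed errors, the usual specification in symmetric games. Here noise independence is undecidable, even with two players and a fixed number of actions. Nor can it be described by finitely many polynomial inequalities in the payoffs, whatever their real coefficients.

The two cases differ because beliefs at thresholds are linear in each player's error distribution but quadratic in a shared one. We show that linear inequalities among the probabilities $\Pr(|\eps_1-\eps_2|\leq t)$ can express the halting problem. We then build a game whose thresholds check one such inequality. Section~\ref{sec:example} shows the difference between the two cases in a game with four actions.

Section~\ref{sec:lit} reviews earlier work, and Section~\ref{sec:notation} fixes notation. Section~\ref{sec:selections} defines selections, fronts, and certificates, and derives the finite test. Section~\ref{sec:iid} proves undecidability and presents the example. Section~\ref{sec:discussion} comments on ties, large populations, and the limits of the results. The remaining proofs, including the encoding of the halting problem, are collected in the appendix.

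\section{Related Literature}\label{sec:lit}

\paragraph{Global Games and Noise} The sufficient condition of \cite{FMP03} is based on local potentials. \cite{BD11} prove that the selection in symmetric $3\times3$ games does not depend on the noise. Even in that class, the selected action need not maximize a monotone potential \citep{Honda11} or be robust to incomplete information \citep{OT11}. Neither property therefore characterizes noise independence.

Two papers are closest to ours. \cite{BDH13} show that the selection depends only on the complete-information game and the noise. They describe it through the action profiles attainable by increasing strategies, and they obtain sufficient conditions for noise independence by decomposing the game. Our fronts are a version of their description, which holds for one noise distribution at a time. \cite{MOT23} characterize the selections of binary-action games by sequential obedience, for general joint distributions of errors. Our finite test allows any number of actions and can also impose independence. To our knowledge, neither a general characterization nor an impossibility result was previously available.

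\paragraph{Inequalities for Independent Copies} The 123 theorem of \cite{AY95} states that
$$
\Pr(|X-X'|\leq2t)<3\Pr(|X-X'|\leq t)
$$
for $t>0$ and i.i.d.\ real random variables $X,X'$. \cite{KMM14} relate such inequalities to copositive matrices, and \cite{LM19} study them through extremal combinatorics. We show that a family of inequalities of this form is undecidable. \cite{HN11} prove an analogous result for graph densities using Hilbert's tenth problem. Our proof instead combines the matrix encoding of Post's correspondence problem due to \cite{Paterson70} with the mass-shifting argument of \cite{MS65}.

\section{Preliminaries and Notation}\label{sec:notation}

There is a finite set $I$ of at least two players. Player $i$ has actions $A_i=\{0,\ldots,m_i\}$ with $m_i\geq1$. We set $A\coloneqq\prod_iA_i$, $A_{-i}\coloneqq\prod_{j\neq i}A_j$, and $M\coloneqq\sum_im_i$. Profiles are ordered coordinatewise.

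A game $g=(g_i)_i$, with $g_i\colon A\to\reals$, is \emph{supermodular} if $g_i(a_i',a_{-i})-g_i(a_i,a_{-i})$ is nondecreasing in $a_{-i}$ whenever $a_i'>a_i$. All games below are supermodular. The least and greatest best replies to a distribution $p$ on $A_{-i}$ are $\lbr_i^g(p)$ and $\ubr_i^g(p)$. Both are nondecreasing in $p$ for first-order stochastic dominance, and the set of best replies has a closed graph in $(g,p)$. For $\theta\in\reals$, let $g_i^\theta(a)\coloneqq g_i(a)+\theta a_i$. Then
\begin{equation}\label{Tilt}
\ubr_i^{g^\theta}(p)\leq\lbr_i^{g^{\theta'}}(p)
\qquad\text{whenever }\theta<\theta'.
\end{equation}

A \emph{noise structure} $f$ is a density with bounded support for an error vector $\eps=(\eps_i)_i$. It is \emph{independent} if the errors are independent, and \emph{i.i.d.}\ if they also have the same distribution.

A subset of $\reals^n$ is \emph{semialgebraic} if it is a finite Boolean combination of sets defined by polynomial inequalities. By the Tarski--Seidenberg theorem, an algorithm converts any first-order formula over the ordered field of reals, with integer coefficients, into an equivalent formula without quantifiers \citep{BPR06}.

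\section{Global Game Selections}\label{sec:selections}

Subsection~\ref{sec:GG} recalls how a noise structure selects an equilibrium. Subsection~\ref{sec:fronts} describes the selection through threshold strategies. Subsection~\ref{sec:test} turns this description into a finite test.

\subsection{Global Games}\label{sec:GG}

An \emph{embedding} of $g$ consists of a state $\theta\in\reals$ with a continuous positive prior density, and supermodular games $u(\cdot,\theta)$ that are continuous in $\theta$ and satisfy $u(\cdot,0)=g$. For $a_i'>a_i$, the difference $u_i(a_i',a_{-i},\theta)-u_i(a_i,a_{-i},\theta)$ is strictly increasing in $\theta$. For some $\bar\theta>0$, action $m_i$ is strictly dominant at $\bar\theta$ and action $0$ is strictly dominant at $-\bar\theta$. The games $g^\theta$ provide one example.

In the global game with scale $\nu>0$, player $i$ observes $x_i=\theta+\nu\eps_i$, where $\eps$ has density $f$ and is independent of $\theta$. Let $s^\nu$ be any profile of measurable strategies that survives iterated deletion of actions that are strictly dominated at a signal. Writing $s^\nu(x)=(s_i^\nu(x))_i$, define
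\begin{equation}\label{Limits}
\la(g,f)\coloneqq\lim_{x\uparrow0}\lim_{\nu\to0}s^\nu(x),
\qquad
\ua(g,f)\coloneqq\lim_{x\downarrow0}\lim_{\nu\to0}s^\nu(x).
\end{equation}

\begin{definition}[Noise-Independent Selection]
A noise structure $f$ \emph{selects} $a$ if $\la(g,f)=\ua(g,f)=a$. A profile is the \emph{noise-independent selection} over a class of noise structures if every member of the class selects it.
\end{definition}

\subsection{Fronts and Certificates}\label{sec:fronts}

A \emph{threshold profile} $s$ is given by numbers $-\infty\leq z_{i1}\leq\cdots\leq z_{im_i}\leq+\infty$ for each player, with $s_i(x)=|\{k:z_{ik}\leq x\}|$. Let $p_i(x;s)$ be the distribution of
$$
\bigl(s_j(x-\eps_i+\eps_j)\bigr)_{j\neq i}.
$$
This is the belief at signal $x$ under a flat prior and unit scale. For a finite threshold $z_{ik}$, we call $p_{ik}\coloneqq p_i(z_{ik};s)$ a \emph{threshold belief}.

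\begin{definition}[Front]
A \emph{rising front} with \emph{end} $a$ is a threshold profile in which $z_{ik}$ is finite for $k\leq a_i$ and equals $+\infty$ otherwise. It is \emph{obedient} if $\ubr_i^g(p_{ik})\geq k$ at every finite threshold, and \emph{strictly obedient} if $\lbr_i^g(p_{ik})\geq k$ there.

A \emph{falling front} with end $a$ is a threshold profile in which $z_{ik}=-\infty$ for $k\leq a_i$ and $z_{ik}$ is finite otherwise. It is \emph{obedient} if $\lbr_i^g(p_{ik})<k$ at every finite threshold, and \emph{strictly obedient} if $\ubr_i^g(p_{ik})<k$ there.
\end{definition}

A rising front leads from the lowest action profile to its end as signals increase. A falling front leads from the highest action profile to its end as signals decrease.

\begin{lemma}[Fronts Determine the Selection]\label{Fronts}
The limits in \eqref{Limits} exist and depend only on $g$ and $f$. Moreover:
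\begin{itemize}
\item[(i)] $\ua(g,f)$ is the greatest end of an obedient rising front and the least end of a strictly obedient falling front;
\item[(ii)] $\la(g,f)$ is the least end of an obedient falling front and the greatest end of a strictly obedient rising front.
\end{itemize}
\end{lemma}

In substance, this lemma is due to \cite{FMP03} and \cite{BDH13}. Appendix~\ref{app:selections} proves it in the form we need.

A \emph{discrete noise} is a finitely supported distribution of $\eps$. Threshold beliefs and obedience are defined for it as above. A front is \emph{regular} for a discrete noise if $z_{ik}-e_i\neq z_{jl}-e_j$ for every point $e$ of the support and all finite thresholds of distinct players $i$ and $j$.

\begin{definition}[Certificate]
A \emph{certificate} for $(a,b)\in A\times A$ consists of a discrete noise and four regular fronts: a strictly obedient rising front and an obedient falling front with end $a$, and an obedient rising front and a strictly obedient falling front with end $b$.
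\end{definition}

The four fronts have $2M$ finite thresholds in total.

\subsection{The Finite Test}\label{sec:test}

Once the fronts are fixed, the noise affects their obedience through finitely many probabilities. These can be matched exactly with few atoms. Set $N\coloneqq M|A|+1$.

\begin{lemma}[Replacement of the Noise]\label{Replacement}
Fix finitely many fronts with $2M$ finite thresholds in total.
\begin{itemize}
\item[(i)] A list of threshold beliefs for these fronts arises from some noise structure if and only if it arises from a discrete noise with at most $N$ atoms for which the fronts are regular.
\item[(ii)] It arises from some independent noise structure if and only if it arises from a product of distributions with at most $N$ atoms each, for which the fronts are regular.
\end{itemize}
\end{lemma}

\begin{theorem}[Characterization of Selections]\label{FiniteTest}
Let $g$ be a finite supermodular game and let $a,b\in A$.
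\begin{itemize}
\item[(i)] Some noise structure $f$ satisfies $(\la(g,f),\ua(g,f))=(a,b)$ if and only if $(a,b)$ has a certificate with at most $N$ atoms.
\item[(ii)] Some independent noise structure does so if and only if $(a,b)$ has a certificate whose noise is a product of distributions with at most $N$ atoms each.
\end{itemize}
Over either class, $a$ is the noise-independent selection if and only if no pair other than $(a,a)$ has such a certificate. The games with this property form a semialgebraic set, and a description of it with integer coefficients can be computed from $A$ and $a$.
\end{theorem}

\begin{proof}
By Lemma~\ref{Fronts}, $(\la(g,f),\ua(g,f))=(a,b)$ exactly when there are four fronts that have, under $f$, the ends and obedience properties required of a certificate. Obedience depends on the noise only through threshold beliefs. Lemma~\ref{Replacement} therefore gives (i) and (ii), and hence the criterion for noise independence.

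A certificate is a list of real numbers of bounded length. In case (ii), let player $i$'s error equal $e_{ir}$ with probability $q_{ir}$. Then
$$
p_{ik}(a_{-i})=\sum_rq_{ir}\prod_{j\neq i}\ \sum_{r':\,s_j(z_{ik}-e_{ir}+e_{jr'})=a_j}q_{jr'}.
$$
For each of the finitely many orderings of the numbers $z_{ik}-e_{ir}$, this is a polynomial in the weights. In case (i), the beliefs are likewise linear in the weights for each ordering. Obedience is a Boolean combination of comparisons of expected payoffs. Existence of a certificate is thus a first-order condition on $g$, and the Tarski--Seidenberg theorem applies.
\end{proof}

\section{Undecidability under Identical Noise}\label{sec:iid}

We now consider symmetric two-player games with actions $\{0,\ldots,m\}$, and write $g(a,a')$ for the payoff of $a$ against $a'$. Let $\mathcal N_m$ be the set of these games that have a noise-independent selection over i.i.d.\ noise structures.

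\begin{theorem}[Undecidability of Noise Independence]\label{Undecidable}
There are an integer $m$ and an algorithm that assigns to every Turing machine a symmetric two-player supermodular game, with actions $\{0,\ldots,m\}$ and rational payoffs, such that:
\begin{itemize}
\item[(i)] every i.i.d.\ noise structure with a log-concave error density selects $(0,0)$;
\item[(ii)] if the machine does not halt, every i.i.d.\ noise structure selects $(0,0)$;
\item[(iii)] if the machine halts, some i.i.d.\ noise structure with a smooth symmetric error density selects $(m,m)$.
\end{itemize}
Hence the game belongs to $\mathcal N_m$ if and only if the machine does not halt.
\end{theorem}

\begin{theorem}[No Polynomial Characterization]\label{NotSA}
For this $m$, the set $\mathcal N_m$ is not semialgebraic.
\end{theorem}

Both results rest on the following statement about random variables. Appendix~\ref{app:iid} proves it, and also derives Theorem~\ref{NotSA} from Theorem~\ref{Undecidable}.

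\begin{lemma}[An Undecidable Inequality]\label{Inequality}
There are fixed pairs of integers $(n_j,n_j')_{j=1}^J$ such that the lengths
$$
t_j\coloneqq n_jR+n_j'\delta
$$
are positive whenever $R>7\delta>0$, and an algorithm that assigns to every Turing machine rational weights $(w_j)_j$, with $\sum_j|w_j|\leq1$, satisfying the following.
\begin{itemize}
\item[(i)] If the machine does not halt, then $\sum_jw_j\Pr(|\eps_1-\eps_2|\leq t_j)>0$ for all $R>7\delta>0$ and every i.i.d.\ noise structure.
\item[(ii)] Suppose the machine halts, $\delta=1$, and $R$ is a sufficiently large odd integer. Then there are i.i.d.\ variables $Y,Y'$ with finitely many integer values such that $\Pr(Y=Y')\geq1/100$, $|Y-Y'|$ never equals any $t_j$, and $\sum_jw_j\Pr(|Y-Y'|\leq t_j)<0$.
\end{itemize}
\end{lemma}

\subsection{Construction of the Game}

For an i.i.d.\ noise structure, let
$$
G(t)\coloneqq\Pr(\eps_1-\eps_2\leq t)-\tfrac12,
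\qquad G(-\infty)\coloneqq-\tfrac12.
$$
The function $G$ is odd, continuous, and nondecreasing, and $2G(t)=\Pr(|\eps_1-\eps_2|\leq t)$ for $t\geq0$. If the opponent uses thresholds $(z_l)_l$, a player with signal $x$ assigns probability $\frac12+G(x-z_l)$ to actions $l$ and above.

The difficulty is that payoffs cannot prescribe distances between thresholds. They can only prescribe values of $G$, which depends on the unknown noise. We therefore use three quantiles of $G$ as units of length and obtain $R$ and $\delta$ as integer combinations of them. Set
$$
(b_1,b_2,b_3)\coloneqq\left(\tfrac5{64},\tfrac{11}{64},\tfrac{15}{64}\right),
\qquad
\gamma\coloneqq10^{-4},
\qquad
\eta\coloneqq\gamma/2,
$$
and define vectors in $\mathbb Z^3$ by
$$
\mathbf r\coloneqq(-4,1,0),
\qquad
\mathbf d\coloneqq(-6,0,1),
\qquad
\mathbf t_j\coloneqq n_j\mathbf r+n_j'\mathbf d.
$$
Fix an integer $n_0$ such that $V\coloneqq\{v\in\mathbb Z^3:\|v\|_1\leq n_0\}$ contains $\mathbf d$, $\mathbf r-7\mathbf d$, and every $\mathbf t_j$. Order $V$ by the lexicographic order of the triples
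$$
(v_1+4v_2+6v_3,\ v_2,\ v_3).
$$
Both $-\mathbf d$ and $7\mathbf d-\mathbf r$ precede the zero vector $\zero$. Add a symbol $\bot$ before all of $V$ and a symbol $*$ immediately after $\zero$. We call the elements of this list \emph{steps} and identify them, in order, with $1,\ldots,m$. Step $k$ stands for the move from action $k-1$ to action $k$. The number $m$ does not depend on the machine.

For each $v\in V\setminus\{\zero\}$, choose a \emph{parent} $v'\in V$ with $\|v'\|_1=\|v\|_1-1$ and $v=v'\pm\mathbf e_i$ for some unit coordinate vector $\mathbf e_i$. For a step $l$, let $\chi_l(a')$ equal $\frac12$ if $a'\geq l$ and $-\frac12$ otherwise. Define functions of the opponent's action by
\begin{align*}
h_v&\coloneqq\chi_{v'}\mp b_i-\gamma\qquad\text{for }v=v'\pm\mathbf e_i,\\
h_\zero&\coloneqq\sum_{j:\,w_j\neq0}|w_j|\,\chi_{\sgn(w_j)\mathbf t_j},\\
h_*&\coloneqq\chi_\zero-\gamma,\\
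h_\bot&\coloneqq\chi_m+\tfrac13.
\end{align*}
Each is nondecreasing and bounded by one in absolute value. Hence
\begin{equation}\label{Game}
g(a,a')\coloneqq\sum_{k=1}^a\eta^kh_k(a')
\end{equation}
is supermodular. The nonzero vectors measure out distances, and step $\zero$ checks the inequality. Step $*$ keeps higher steps from compensating for a failed check. Step $\bot$ rules out fronts that stop at an intermediate action.

\begin{proof}[Proof of Theorem~\ref{Undecidable}]
Given the opponent's thresholds $(z_l)_l$, let $H_k(x)$ be the expectation of $h_k$ at signal $x$. It is obtained by replacing each $\chi_l$ with $G(x-z_l)$, and it is nondecreasing in $x$.

\smallskip\noindent\emph{Consequences of obedience.}
Suppose that an i.i.d.\ noise structure does not select $(0,0)$. By Lemma~\ref{Fronts}, some obedient rising front has a nonzero end. Exchanging the players gives another. The pointwise maximum of the two is obedient by Claim~\ref{Basic}, and it is symmetric. Write $z_1\leq\cdots\leq z_m$ for its thresholds, so that $z_1$ is finite.

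At a finite threshold $z_k$, some best reply $k'$ is at least $k$. Comparing it with action $k-1$ gives
\begin{equation}\label{Compare}
\sum_{l=k}^{k'}\eta^lH_l(z_k)\geq0.
\end{equation}
Since $\eta/(1-\eta)<\gamma$, it follows that
\begin{equation}\label{Almost}
H_k(z_k)>-\gamma.
\end{equation}
If $z_m=+\infty$, then $H_\bot(z_1)=-1/6$, contrary to \eqref{Almost}. Thus all thresholds are finite, and we translate them so that $z_\zero=0$. For step $\zero$, the terms of \eqref{Compare} after the first have a nonpositive sum, because $H_*(0)=-\gamma$ and $\eta/(1-\eta)<\gamma$. Therefore $H_\zero(0)\geq0$.

Choose $\ell=(\ell_1,\ell_2,\ell_3)$ with $G(\ell_i)=b_i$. For $v=v'\pm\mathbf e_i$ with parent $v'$, inequality \eqref{Almost} reads $G(z_v-z_{v'})>G(\pm\ell_i)$. Hence $z_v-z_{v'}>\pm\ell_i$, and induction on $\|v\|_1$ gives
$$
z_v>v\cdot\ell\qquad\text{for every }v\in V\setminus\{\zero\}.
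$$
Set $R\coloneqq\mathbf r\cdot\ell$ and $\delta\coloneqq\mathbf d\cdot\ell$. The steps $-\mathbf d$ and $7\mathbf d-\mathbf r$ precede $\zero$, so their thresholds are nonpositive. Consequently,
\begin{equation}\label{Scales}
R>7\delta>0.
\end{equation}
Since $\mathbf t_j\cdot\ell=t_j$, we also obtain
\begin{equation}\label{Test}
0\leq H_\zero(0)\leq\sum_j|w_j|\,G\bigl(-\sgn(w_j)t_j\bigr)=-\sum_jw_jG(t_j).
\end{equation}

\smallskip\noindent\emph{Parts (i) and (ii).}
If the machine does not halt, \eqref{Scales} and \eqref{Test} contradict Lemma~\ref{Inequality}(i). This proves (ii).

Convolutions of log-concave densities are log-concave, and so are their tail probabilities \citep{Prekopa73}. For a log-concave error density, $T(t)\coloneqq1-2G(t)$ is therefore log-concave, with $T(0)=1$. Thus
$$
T(4\ell_1)\leq T(\ell_1)^4=\left(\tfrac{27}{32}\right)^4<\tfrac{21}{32}=T(\ell_2).
$$
This gives $R=\ell_2-4\ell_1<0$, contrary to \eqref{Scales}, and proves (i).

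\smallskip\noindent\emph{Part (iii).}
Suppose the machine halts. Take $\delta=1$, a large odd $R>2n_0$, and $Y$ as in Lemma~\ref{Inequality}(ii). For a large integer $L$, set $\ell\coloneqq(L,\,4L+R,\,6L+1)$. Then
$$
v\cdot\ell=(v_1+4v_2+6v_3)L+v_2R+v_3
$$
is an integer that increases strictly along $V$, and $\mathbf t_j\cdot\ell=t_j$. Let $\xi\coloneqq1/(n_0+2)$ and define
$$
z_v\coloneqq v\cdot\ell+\|v\|_1\xi\quad(v\in V),
\qquad
z_*\coloneqq\xi,
\qquad
z_\bot\coloneqq\min_{v\in V}z_v.
$$
These numbers are nondecreasing along the steps. They define a symmetric rising front with end $(m,m)$.

Give each error the distribution of $\zeta(B+X+Y)+W$, where $B$ is a large constant and the four random variables are independent. The sign $\zeta$ is uniform on $\{-1,1\}$, $X$ is uniform on $\{0,\ell_1,\ell_2,\ell_3\}$, and $W$ has a smooth symmetric density supported in $(-\xi/2,\xi/2)$. The error density is smooth and symmetric. Using primes for independent copies, let
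$$
Z\coloneqq(X-X')+(Y-Y')+(W-W').
$$
When the two signs agree, $\eps_1-\eps_2$ is distributed as $Z$. Choose $B$ so that $|\eps_1-\eps_2|>z_m-z_1$ when they differ. Then
\begin{equation}\label{GZ}
G(t)=\tfrac12\Pr(0<Z\leq t)=\tfrac14\Pr(|Z|\leq t)
\qquad\text{for }0\leq t\leq z_m-z_1.
\end{equation}
In particular, $H_\bot(z_\bot)\geq-\frac14+\frac13>0$.

The difference $X-X'$ is zero with probability $1/4$. It takes each of the positive values
$$
L,\quad2L-R+1,\quad3L+R,\quad4L+R,\quad5L+1,\quad6L+1
$$
with probability $1/16$. For large $L$, the distribution of $Z$ consists of well-separated symmetric clusters around the values of $X-X'$. The numbers $\ell_1,\ell_2,\ell_3$ are the first, fourth, and sixth in the list, so \eqref{GZ} gives $G(\ell_i)=b_i$. Since $\Pr(Y=Y')\geq1/100$ and $\Pr(0<W-W'<\xi)=1/2$,
$$
G(\pm\ell_i+\xi)\geq\pm b_i+\tfrac1{6400},
\qquad
G(\xi)\geq\tfrac1{1600}.
$$
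Both margins exceed $\gamma$. As $z_v-z_{v'}=\pm\ell_i+\xi$, we get $H_v(z_v)>0$ for $v\neq\zero$, and also $H_*(z_*)>0$.

Finally, $|Y-Y'|$ is an integer different from the integer $t_j$, and $(n_0+1)\xi<1$. For large $L$, \eqref{GZ} therefore gives $G(t)=\frac1{16}\Pr(|Y-Y'|\leq t_j)$ at $t=t_j+\sgn(w_j)\|\mathbf t_j\|_1\xi$. Hence
$$
H_\zero(0)=-\tfrac1{16}\sum_jw_j\Pr(|Y-Y'|\leq t_j)>0.
$$

We have shown that $H_k(z_k)>0$ for every step. Thus $H_l(z_k)>0$ for all $l\leq k$, and action $k$ is strictly better at $z_k$ than every lower action. The front is strictly obedient, and Lemma~\ref{Fronts} shows that $(m,m)$ is selected.
\end{proof}

\subsection{Example}\label{sec:example}

Inequalities for independent copies already affect the selection with four actions. Consider the symmetric game with the following payoffs for the row player:
$$
\begin{array}{c|rrrr}
 &0&1&2&3\\\hline
0&0&0&0&0\\
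1&-1&-1&-1&9\\
2&-7&3&3&13\\
3&-13&-3&7&17
\end{array}
$$
Its pure equilibria are $(0,0)$ and $(3,3)$. Suppose that $\eps_1-\eps_2$ is symmetric and that both players use the thresholds $(-t,0,t)$. The expected gains from the three steps, each at its own threshold, are
\begin{equation}\label{Gains}
4-10G(2t),\qquad10G(t)-1,\qquad10G(t)-1.
\end{equation}

\paragraph{Identical Errors} For any i.i.d.\ noise structure, choose $t$ with $G(t)=1/8$. The 123 theorem gives $G(2t)<3/8$, so all gains in \eqref{Gains} are positive. The thresholds form a strictly obedient rising front. Hence $(3,3)$ is the noise-independent selection over i.i.d.\ noise.

\paragraph{Player-Specific Errors} Let $\eps_2=0$. Let $\eps_1$ take each of the values $\pm1$ with probability $1/20$ and each of the values $\pm3$ with probability $9/20$. For $t=2$, the gains are $-1$, $-1/2$, and $-1/2$. The thresholds form a regular, strictly obedient falling front with end $(0,0)$. Together with the rising front that has no finite threshold, it provides a certificate. By Theorem~\ref{FiniteTest}, some independent noise structure selects $(0,0)$.

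\section{Discussion}\label{sec:discussion}

\paragraph{Ties} One could define noise independence by asking only that $\la$ and $\ua$, or one of them, be constant in $f$. Our conclusions would be the same. Theorem~\ref{FiniteTest} lists all possible pairs $(\la,\ua)$, and each noise structure in the statement of Theorem~\ref{Undecidable} selects a single profile.

\paragraph{Large Populations} \cite{FMP03} also allow a continuum of identical players who share an error distribution. Suppose one such population is matched in pairs to play \eqref{Game}. Against a common strategy, a member has the same expected payoffs as in the two-player game with i.i.d.\ errors. The extremal surviving strategies are obtained by iterating best replies to common strategies, so the selections agree. Noise independence is thus decidable in their model with finitely many players and undecidable with one population and linear payoffs.

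\paragraph{Further Questions} The integer $m$ in Theorem~\ref{Undecidable} is very large, and we do not know the smallest size at which undecidability occurs. The theorem concerns exact decisions, so it leaves room for procedures that succeed on generic payoffs. Theorem~\ref{FiniteTest} gives an algorithm but no efficient one. Like \cite{FMP03}, we have assumed bounded errors throughout.

\appendix

\section{Proofs}

\subsection{Preliminaries}\label{app:prelim}

Multiplying all errors and thresholds by a positive constant changes neither threshold beliefs nor the limits in \eqref{Limits}. In this subsection and the proof of Lemma~\ref{Fronts}, we therefore assume $|\eps_i|<1/2$.

The belief $p_i(x;s)$ is stochastically nondecreasing in $x$ and $s$. It is continuous in $x$ and the finite thresholds, because $\eps_i-\eps_j$ has no atoms for $j\neq i$. Reversing the order of actions and the signs of states, signals, and errors exchanges rising and falling fronts. Every statement about one kind thus has a counterpart for the other.

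\begin{claim}[Basic Properties of Fronts]\label{Basic}
Fix a noise structure.
\begin{itemize}
\item[(i)] The pointwise maximum of two obedient rising fronts is obedient.
\item[(ii)] The finite thresholds of a front can be moved into $[0,M]$ without changing the threshold beliefs.
\item[(iii)] The games with an obedient rising front with a given end form a closed set.
\item[(iv)] Every game has an obedient rising front and an obedient falling front with the same end.
\end{itemize}
\end{claim}

\begin{proof}
For (i), each threshold of the maximum is the corresponding threshold of one of the two fronts. Taking the maximum can only raise the belief there.

For (ii), sort the finite thresholds of all players and shorten every gap longer than one to length one. Since $|\eps_i-\eps_j|<1$, no event $\{z_{ik}-\eps_i+\eps_j\geq z_{jl}\}$ changes. Then translate. Part (iii) follows from (ii), compactness of $[0,M]$, continuity of beliefs, and the closed graph of best replies.

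For (iv), fix $\lambda>0$. Map a threshold profile $s$ to the profile in which player $i$, at signal $x$, takes her greatest best reply to $p_i(x;s)$ in $g^{\lambda x}$. This strategy is nondecreasing and upper semicontinuous, so the image is a threshold profile. The map is monotone, and threshold profiles form a complete lattice. By Tarski's theorem it has a fixed point $s$. The thresholds of $s$ are finite, because an extreme action is strictly dominant when $|x|$ is large.

One of the $M+1$ disjoint intervals $[y-1,y+1]$, with $y\in\{0,3,\ldots,3M\}$, contains no threshold. Sending the thresholds above $y$ to $+\infty$ leaves the other threshold beliefs unchanged. By \eqref{Tilt}, the result is an obedient rising front for $g^{\lambda y}$ with end $s(y)$.

Now consider a threshold $z_{ik}>y$. At lower signals, the greatest best reply is less than $k$. By the closed graph property, some best reply to $p_{ik}$ in $g^{\lambda z_{ik}}$ is less than $k$. By \eqref{Tilt}, the same holds in $g^{\lambda y}$. Sending the thresholds below $y$ to $-\infty$ therefore gives an obedient falling front for $g^{\lambda y}$ with end $s(y)$.

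Let $\lambda\to0$ along a sequence on which $s(y)$ is constant. Then $\lambda y\to0$, and (iii) and its counterpart give the two fronts for $g$.
\end{proof}

\subsection{Global Game Selections}\label{app:selections}

\begin{proof}[Proof of Lemma~\ref{Fronts}]
Fix an embedding. For the game $u(\cdot,\theta)$, let $a^+(\theta)$ be the greatest end of an obedient rising front and $a^-(\theta)$ the least end of an obedient falling front. By Claim~\ref{Basic}, these exist and satisfy $a^-(\theta)\leq a^+(\theta)$.

Surviving profiles also exist. Iterating greatest best replies from the highest strategy profile gives a decreasing sequence. Its pointwise limit is a best reply to itself at every signal and is never deleted.

\smallskip\noindent\emph{Contagion.}
Fix $\theta_0<x_0$. We show that every surviving profile satisfies $s^\nu(x_0)\geq a^+(\theta_0)$ for small $\nu$. Take an obedient rising front $s$ for $u(\cdot,\theta_0)$ with end $a^+(\theta_0)$ and finite thresholds in $[0,M]$. Choose $\theta_0<\theta_1<\theta_2<x_0$ and $\bar x>\max\{\bar\theta,x_0\}+1$.

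There is $c>0$ such that moving the state from $\theta_0$ to any $\theta\geq\theta_1$ raises each payoff difference between a higher and a lower own action by at least $3c$. At each finite threshold $z_{ik}$, fix a best reply $k'\geq k$ to $p_{ik}$ in $u(\cdot,\theta_0)$. By continuity, there is $\xi>0$ such that each $k'$ is within $c$ of optimal against $p_i(z_{ik}-\xi;s)$ in that game.

Given signal $x$, the posterior density of $\eps$ is proportional to $f(\eps)$ times the prior density at $x-\nu\eps_i$. It converges to $f$ in total variation as $\nu\to0$, uniformly on $[\theta_2,\bar x]$. Take $\nu<\min\{1,\theta_2-\theta_1\}$ so small that replacing the posterior by $f$ changes any expected payoff difference of $u(\cdot,\theta_0)$ by at most $c$ at these signals.

Let $s_i^{[t]}(x)\coloneqq s_i((x-t)/\nu)$. After one round of deletion, only the highest action remains at signals $x\geq\bar x$. Hence all remaining profiles are at least $s^{[\bar x]}$. Suppose all remaining profiles are at least $s^{[t]}$, where $t-\nu\xi\geq\theta_2$. Consider $x<\bar x$ with $s_i^{[t-\nu\xi]}(x)=k\geq1$. Then $x\geq\theta_2$, the state exceeds $\theta_1$, and each opponent $j$ plays at least $s_j(z_{ik}-\xi-\eps_i+\eps_j)$. By supermodularity, $k'$ beats every action below $k$ by at least $3c-c-c>0$. After one more round, all remaining profiles are at least $s^{[t-\nu\xi]}$.

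Iterating, every surviving profile is at least $s^{[t]}$ for some $t<\theta_2+\nu\xi$. If $\nu(M+\xi)<x_0-\theta_2$, then $s^{[t]}(x_0)=a^+(\theta_0)$, as required.

\smallskip\noindent\emph{The limits.}
The preceding argument and its counterpart give
$$
a^+(\theta)\leq s^\nu(x)\leq a^-(\theta')
\qquad\text{for }\theta<x<\theta'\text{ and small }\nu.
$$
Since $a^-\leq a^+$, both functions are nondecreasing. They take finitely many values, so they equal one common constant on an interval immediately to the right of zero. On that interval, $\lim_\nu s^\nu(x)$ equals this constant. The constant is at least $a^+(0)$ by monotonicity and at most $a^+(0)$ by Claim~\ref{Basic}(iii). Thus $\ua(g,f)=a^+(0)$. Likewise $\la(g,f)=a^-(0)$. Both depend only on $g$ and $f$.

\smallskip\noindent\emph{Strict obedience.}
Use the embedding $g^\theta$. For $\theta<0$ near zero, we have just shown that $a^+(\theta)=\la(g,f)$. By \eqref{Tilt}, an obedient rising front for $g^\theta$ is strictly obedient for $g$. Conversely, a strictly obedient rising front for $g$ is obedient for $g^\theta$ when $\theta$ is near zero, so its end is at most $\la(g,f)$. The statement for falling fronts is the counterpart of this one.
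\end{proof}

\begin{proof}[Proof of Lemma~\ref{Replacement}]
Suppose the fronts are regular for a discrete noise. Add to each error an independent variable that is uniform on a short interval around zero. By regularity, no comparison between $z_{ik}-\eps_i$ and $z_{jl}-\eps_j$ changes. This gives a noise structure with the same threshold beliefs, and it is independent if the discrete noise is a product.

For the converse, we use the theorem of \cite{Richter57}. It states that the mean of a bounded measurable map from a probability space to $\reals^n$ is a convex combination of at most $n+1$ of its values. We may delete any null set before applying it.

For $e\in\reals^I$, let $\Psi(e)$ list the indicators of $(s_j(z_{ik}-e_i+e_j))_{j\neq i}=a_{-i}$, over all the fronts, their finite thresholds, and $a_{-i}\in A_{-i}$. Its mean is the list of threshold beliefs. Since $|A_{-i}|\leq|A|/2$, it has at most $N-1$ coordinates. The points that violate regularity lie on finitely many hyperplanes. Deleting them and applying Richter's theorem proves (i).

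For (ii), replace the players' error distributions one at a time. At player $i$'s turn, apply the theorem to $e_i\mapsto\mathbb E[\Psi(e_i,\eps_{-i})]$, computed with the current distributions of the others. Delete the finitely many $e_i$ that would violate regularity with an atom chosen earlier. Each replacement preserves the mean of $\Psi$ and uses at most $N$ atoms.
\end{proof}

\subsection{Undecidability}\label{app:iid}

We first express halting as the failure of positive definiteness in a family of quadratic forms. We then represent the whole family by one function of the difference between two real numbers.

\subsubsection{Quadratic Forms on Paths}

An instance of Post's correspondence problem with five pairs is a list $(\mathsf p_h,\mathsf q_h)_{h=1}^5$ of pairs of words over $\{1,2\}$. A \emph{solution} is a nonempty sequence $h_1,\ldots,h_n$ with $\mathsf p_{h_1}\cdots\mathsf p_{h_n}=\mathsf q_{h_1}\cdots\mathsf q_{h_n}$. From a Turing machine one can compute an instance that has a solution if and only if the machine halts \citep{Neary15,Halava26}.

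Let $\Sigma$ have twelve \emph{letters}: a start letter $\triangleright$, a stop letter $\triangleleft$, and two copies of each index $h$. Write $\sigma\to\tau$ if
$$
\sigma\neq\tau,\qquad\sigma\neq\triangleleft,\qquad\tau\neq\triangleright,\qquad(\sigma,\tau)\neq(\triangleright,\triangleleft).
$$
A \emph{path} is a sequence $\pi=(\sigma_1\to\cdots\to\sigma_n)$ with $n\geq1$.

\begin{lemma}[Path Forms]\label{PathForms}
From an instance one can compute rational $6\times6$ matrices $D_\sigma$, symmetric with unit diagonal, and $C_{\sigma\tau}$ for $\sigma\to\tau$, such that the forms
$$
Q_\pi(y)\coloneqq\sum_{k=1}^ny_k^\top D_{\sigma_k}y_k+2\sum_{k=1}^{n-1}y_k^\top C_{\sigma_k\sigma_{k+1}}y_{k+1},
\qquad y\in(\reals^6)^n,
$$
have the following properties.
\begin{itemize}
\item[(i)] If there is no solution, every $Q_\pi$ is positive definite.
\item[(ii)] If there is a solution, then $Q_\pi(y)<0$ for some path $\pi$ and some $y\geq0$ whose entries sum to one and whose largest entry is at least $1/10$.
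\end{itemize}
\end{lemma}

\begin{proof}
We begin with three coordinates per letter and normalize the diagonal at the end.

\smallskip\noindent\emph{Construction.}
Let $|\mathsf p|$ be the length of a word and $[\mathsf p]$ the integer it represents in base three. Distinct words over $\{1,2\}$ represent distinct integers. For a copy $\sigma$ of $h$, define a linear map on vectors $x=(c,p,q)$ by
$$
T_\sigma x\coloneqq\rho\bigl(c,\ 3^{|\mathsf p_h|}p+[\mathsf p_h]c,\ 3^{|\mathsf q_h|}q+[\mathsf q_h]c\bigr),
$$
and set $T_\triangleright x\coloneqq\rho x$. Choose the rational $\rho>0$ so that all these maps have Euclidean operator norm at most $1/2$. Define
$$
\alpha_\sigma(x)\coloneqq
\begin{cases}p^2+q^2,&\sigma=\triangleright,\\ \|x\|^2,&\text{otherwise},\end{cases}
\qquad
\omega_\sigma(x)\coloneqq
\begin{cases}\frac1{16}\bigl(2(p-q)^2-c^2\bigr),&\sigma=\triangleleft,\\ \|T_\sigma x\|^2,&\text{otherwise},\end{cases}
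$$
and
$$
P_\pi(x_1,\ldots,x_n)\coloneqq\alpha_{\sigma_1}(x_1)+\sum_{k=1}^{n-1}\|x_{k+1}-T_{\sigma_k}x_k\|^2+\omega_{\sigma_n}(x_n).
$$
The start letter can occur only first and the stop letter only last. Hence
\begin{equation}\label{Local}
P_\pi=\sum_{k=1}^n(\alpha_{\sigma_k}+\omega_{\sigma_k})(x_k)-2\sum_{k=1}^{n-1}x_{k+1}^\top T_{\sigma_k}x_k.
\end{equation}

\smallskip\noindent\emph{Instances without a solution.}
Let $t$ be the first coordinate of $x_1$ if $\sigma_1=\triangleright$, and let $t=0$ otherwise. Set
$$
r_1\coloneqq x_1-(t,0,0),
\qquad
r_{k+1}\coloneqq x_{k+1}-T_{\sigma_k}x_k,
\qquad
S\coloneqq\sum_{k=1}^n\|r_k\|^2.
$$
Then $P_\pi=S+\omega_{\sigma_n}(x_n)$, and all $x_k$ vanish if $S=t=0$. If $\sigma_n\neq\triangleleft$, both summands are nonnegative. When $S=0$, the first coordinate of $T_{\sigma_n}x_n$ is $\rho^nt$. So $P_\pi$ is positive definite in this case.

Suppose $\sigma_n=\triangleleft$, and write $x_n=(c,p,q)$. Let
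$$
\bar x=(\bar c,\bar p,\bar q)\coloneqq T_{\sigma_{n-1}}\cdots T_{\sigma_1}(t,0,0).
$$
If $t\neq0$, the letters between $\triangleright$ and $\triangleleft$ give a nonempty sequence of indices. Then $\bar x=t\rho^{n-1}(1,[\mathsf p],[\mathsf q])$, where $\mathsf p$ and $\mathsf q$ are the two concatenations. These words differ, so $|\bar c|\leq|\bar p-\bar q|$. This inequality also holds if $t=0$. By the Cauchy--Schwarz inequality,
$$
\|x_n-\bar x\|_1\leq\sqrt3\sum_{k=1}^n2^{k-n}\|r_k\|\leq2\sqrt S.
$$
It follows that $|c|\leq|p-q|+2\sqrt S$, and so $c^2\leq2(p-q)^2+8S$. Therefore $P_\pi\geq S/2$. When $S=0$, we have $x_n=\bar x$ and $P_\pi\geq\bar c^2/16=t^2\rho^{2n-2}/16$. Again $P_\pi$ is positive definite.

\smallskip\noindent\emph{Instances with a solution.}
Write the solution between $\triangleright$ and $\triangleleft$, alternating between first and second copies of the indices. This is a path. Set $x_1=(1,0,0)$ and $x_{k+1}=T_{\sigma_k}x_k$. These vectors are nonnegative and satisfy
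$$
P_\pi(x_1,\ldots,x_n)=-\rho^{2n-2}/16<0,
\qquad
\sum_k\|x_k\|_1\leq2\sqrt3.
$$

\smallskip\noindent\emph{Unit diagonal.}
Let $u$ be a scalar coordinate of some $x_k$, and let $d$ be the coefficient of $u^2$ in \eqref{Local}. It depends only on $\sigma_k$ and the coordinate, and $0<d\leq5/4$. Introduce a new variable $u'$ and add the term $(u'-|1-d|u/2)^2$. The coefficient of $u^2$ becomes $(1+d)^2/4$. Use $(1+d)u/2$ and $u'$ as coordinates. Doing this for every $u$ gives forms $Q_\pi$ of the stated shape and preserves positive definiteness.

For the vector built from a solution, take $u'=|1-d|u/2$. The value of the form is unchanged, and the two new coordinates sum to $\max\{1,d\}u\leq5u/4$. The sum of all entries is thus at most $\frac54\cdot2\sqrt3<5$. The first coordinate of $x_1$ gives an entry of at least $1/2$. Dividing by the sum proves (ii).
\end{proof}

\subsubsection{Representation on the Line}

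A \emph{color} is a pair $(\sigma,r)\in\Sigma\times\{1,\ldots,6\}$. Identify the $72$ colors with the elements of
$$
\mathcal C\coloneqq\{4,4^2,\ldots,4^{72}\},
$$
and set $\Gamma\coloneqq4^{72}$. By uniqueness of base-four expansions, a sum of at most three elements of $\mathcal C$ determines its terms up to order. In particular, a nonzero difference $c'-c$ determines $c$ and $c'$.

Fix $R>7\delta>0$. The \emph{windows} $[nR-R,nR+R]$, for $n\in\mathcal C-\mathcal C$, are disjoint and contained in $[-\Gamma R,\Gamma R]$. We define a set of \emph{allowed} differences and a function $K\colon\reals\to\mathbb Q$. For distinct colors $c=(\sigma,r)$ and $c'=(\tau,r')$, the number $t=(c'-c)R+u$ is allowed in the following cases:
$$
K(t)\coloneqq
\begin{cases}
D_\sigma(r,r'),&|u|\leq\delta\text{ and }\sigma=\tau,\\
C_{\sigma\tau}(r,r'),&3\delta<u\leq5\delta\text{ and }\sigma\to\tau,\\
C_{\tau\sigma}(r',r),&3\delta<-u\leq5\delta\text{ and }\tau\to\sigma,\\
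0,&7\delta<|u|\leq R.
\end{cases}
$$
A number $t$ is also allowed, with $K(t)\coloneqq0$, if $7\delta<|t|\leq R$ or $|t|>2\Gamma R$. Every other $t$ is \emph{forbidden} and has $K(t)\coloneqq1$. In particular, $[-7\delta,7\delta]$ is forbidden. The allowed set is symmetric about zero, and $K$ is even.

A finite set $E\subset\reals$ is \emph{admissible} if the difference of any two distinct points is allowed. The next lemma shows that these pairwise restrictions arrange $E$ along paths.

\begin{lemma}[Admissible Sets]\label{Admissible}
If $E$ is admissible, the matrix $(K(x'-x))_{x,x'\in E}$ is, after reordering, a direct sum of principal submatrices of the matrices of forms $Q_\pi$.
\end{lemma}

\begin{proof}
No distance in $E$ lies in $(\Gamma R,2\Gamma R]$. Being within $\Gamma R$ is therefore an equivalence relation, and $K$ vanishes between classes. We may assume that $E$ is one class, so that every difference lies in a window.

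\smallskip\noindent\emph{Colors.}
Fix $x_0\in E$, and let $n(x)R$ be the center of the window containing $x-x_0$. If $x'-x$ lies in the window with center $nR$, then $|n-n(x')+n(x)|\leq3$. All three integers are multiples of four, so
\begin{equation}\label{Centers}
n(x')-n(x)=n\in\mathcal C-\mathcal C.
\end{equation}
Take two nonzero values $n(x)=c-d$ and $n(x')=c'-d'$, with $c,d,c',d'\in\mathcal C$. By \eqref{Centers},
$$
c+d'+d''=d+c'+c''
$$
for some $c'',d''\in\mathcal C$. The terms on the two sides agree up to order. If $c\neq c'$ and $d\neq d'$, then neither $c$ nor $d'$ belongs to $\{d,c'\}$. Both would have to be matched with the single term $c''$, which is impossible.

Thus any two of the pairs $(c,d)$ share a coordinate. If two distinct pairs share their first coordinate, every other pair must share it as well. Otherwise all pairs share their second coordinate. Hence, for some $c_0\in\mathcal C$, all values $n(x)$ lie in $c_0-\mathcal C$ or all lie in $\mathcal C-c_0$.

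Reflecting or translating $E$ preserves admissibility and the matrix. We may therefore write each point as
$$
x=c(x)R+u(x),\qquad c(x)\in\mathcal C,
$$
where $|u(x')-u(x)|\leq R$ for all $x,x'$ by \eqref{Centers}. We call $c(x)$ the color of $x$ and $u(x)$ its offset.

\smallskip\noindent\emph{Blocks.}
For distinct points, admissibility gives
$$
|u(x')-u(x)|\in[0,\delta]\cup(3\delta,5\delta]\cup(7\delta,R],
$$
and only the last range is possible when their colors agree. Having offsets within $\delta$ is therefore an equivalence relation. Call its classes \emph{blocks}. The points of a block have distinct colors with one common letter. Offsets in different blocks differ by more than $3\delta$, so the blocks are ordered by offset.

Call two blocks \emph{linked} if the offsets of some pair of their points differ by an amount in $(3\delta,5\delta]$. For all other pairs from these two blocks the difference is then at most $7\delta$, and so it also lies in $(3\delta,5\delta]$. Linked blocks are consecutive, since a block between them would force a difference above $6\delta$. If the lower block has letter $\sigma$ and the upper block has letter $\tau$, admissibility gives $\sigma\to\tau$. Between distinct blocks that are not linked, $K$ vanishes.

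Each maximal run of linked blocks thus spells a path $\pi$. By the definition of $K$, its matrix is the principal submatrix for $Q_\pi$ indexed by the colors present in each block.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Inequality}]
Let $t_1<\cdots<t_J$ list $2\Gamma R$ and the positive numbers $nR+u$ with
$$
n\in\mathcal C-\mathcal C,
\qquad
u\in\{\pm\delta,\pm3\delta,\pm5\delta,\pm7\delta,\pm R\}.
$$
They have the form $n_jR+n_j'\delta$, and the ordered list of pairs $(n_j,n_j')$ is the same for all $R>7\delta>0$. The function $K$ is constant on $[0,t_1)$, constant between consecutive $t_j$, and zero beyond $t_J$. Let $w_j\coloneqq K(t_j-)-K(t_j+)$. These rational numbers can be computed from the machine and do not depend on $R$ or $\delta$. Whenever $|t|$ is none of the $t_j$,
\begin{equation}\label{Steps}
K(t)=\sum_jw_j\mathbf 1\{|t|\leq t_j\}.
\end{equation}
We prove (i) and (ii) for these weights. Dividing them by $1+\sum_j|w_j|$ then gives the required bound. For a distribution $\mu$, write
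$$
\mathcal E(\mu)\coloneqq\iint K(x'-x)\,d\mu(x)\,d\mu(x').
$$

\smallskip\noindent\emph{Part (i).}
Suppose the machine does not halt. Let $\mu$ be the error distribution, and fix a bounded interval $U$ containing its support. Points of an admissible set are more than $7\delta$ apart, so admissible subsets of $U$ have bounded size. Since $K$ takes finitely many values, these sets give finitely many matrices. Each is positive definite by Lemmas~\ref{PathForms} and~\ref{Admissible}. Hence there is $\kappa>0$ such that $\mathcal E\geq\kappa$ on distributions with admissible support in $U$.

Now take any finitely supported distribution on $U$. Suppose two distinct support points $x,x'$ have a forbidden difference. Then $2K(0)-2K(x'-x)=0$, so $\mathcal E$ is affine in the mass transferred from one to the other. We can empty one of the two points without increasing $\mathcal E$. After finitely many such transfers the support is admissible. Thus $\mathcal E\geq\kappa$ on all finitely supported distributions on $U$.

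Apply this to the empirical distribution of $n$ independent draws from $\mu$ and take expectations:
$$
\left(1-\tfrac1n\right)\mathcal E(\mu)+\tfrac1n\geq\kappa.
$$
Letting $n\to\infty$ gives $\mathcal E(\mu)>0$. Since $\eps_1-\eps_2$ has no atoms, \eqref{Steps} gives (i).

\smallskip\noindent\emph{Part (ii).}
Suppose the machine halts. Take a path $\pi$ of length $n$ and a vector $y$ from Lemma~\ref{PathForms}(ii). Let $\delta=1$, and let $R>4n+7$ be odd. For each $k\leq n$ and $r\leq6$, let $Y$ equal $cR+4k$ with probability $y_{k,r}$, where $c$ is the color $(\sigma_k,r)$. Offsets differ by zero within a position of the path, by four between consecutive positions, and by an amount in $[8,R]$ otherwise. Therefore
$$
\mathbb E[K(Y'-Y)]=Q_\pi(y)<0.
$$
The difference $|Y-Y'|$ is even and less than $t_J=2\Gamma R$, while every other $t_j$ is odd. It thus avoids all the $t_j$, and \eqref{Steps} gives the inequality. Some value of $Y$ has probability at least $1/10$, so $\Pr(Y=Y')\geq1/100$.
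\end{proof}

\subsubsection{Polynomial Descriptions}

\begin{proof}[Proof of Theorem~\ref{NotSA}]
A description might have noncomputable coefficients, so we use a diagonal argument. Suppose $\mathcal N_m=\{g:\Phi(g,c^*)\}$, where $\Phi$ is a quantifier-free formula with integer coefficients and $c^*\in\reals^d$ lists the real coefficients.

For fixed degree and number of variables, the number of sign patterns of a family of real polynomials is bounded by a polynomial in the size of the family \citep{BPR06}. We can therefore fix $n$ such that, for any games $g_1,\ldots,g_n$, some vector of $n$ truth values differs from
$$
\bigl(\Phi(g_1,c),\ldots,\Phi(g_n,c)\bigr)
$$
for every $c\in\reals^d$. For games with rational payoffs, the lexicographically first such vector can be computed by the Tarski--Seidenberg theorem.

By Kleene's recursion theorem, there is a program that acts as follows on input $i\in\{1,\ldots,n\}$. It computes the games $g_1,\ldots,g_n$ that Theorem~\ref{Undecidable} assigns to its own runs on the inputs $1,\ldots,n$. It then computes the first missing vector, and it halts exactly if entry $i$ of that vector is false. By Theorem~\ref{Undecidable}, $g_i\in\mathcal N_m$ if and only if entry $i$ is true. The missing vector is therefore attained at $c^*$, a contradiction.
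\end{proof}

\end{document}
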